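# Feshbach resonances in anisotropic harmonic traps beyond the energy-dependent scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an analytic eigenenergy equation for two atoms at a Feshbach resonance in a harmonic trap with three arbitrary frequencies, retaining the van der Waals tail of the interaction. Let β be the ratio of the van der Waals length to the trap length. We prove that the equation gives the resonant levels and their bound-state admixture with an error O(β⁵), uniformly in the resonance width. The usual energy-dependent scattering length leaves an error of order β³, even if the exact phase shift is used. In anisotropic traps no model based on *s*-wave data alone can improve on the order β⁵. Finally, we obtain a universal level shift and the resonance position in the trap.

---

Optical lattices and tweezers hold single pairs of atoms in tight and usually anisotropic wells, where a magnetic Feshbach resonance (MFR) controls their interaction [1]. The spectrum of such a pair is used to measure interaction parameters and to plan the formation of molecules. Its standard description combines the zero-range solution for an isotropic [2] or anisotropic [3] trap with an energy-dependent scattering length [4]. Schneider, Vanne, and Saenz [5] turned this into an analytic two-channel model of an MFR, including the admixture of the resonant bound state (RBS). Their model, the multiscale quantum-defect theory of Chen and Gao [6], and the general pseudopotential of Ref. [7] all assume that trap and interaction act in separate regions of space.

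This assumption has been lifted for isotropic traps. For short-range forces Zhang found a series of corrections whose coefficients must be calibrated [8], and Du solved the radial equation containing both the van der Waals and the harmonic potential [9]. These treatments use the separation of partial waves, which an anisotropic trap destroys.

Here we treat an arbitrary harmonic trap and any number of closed channels. The main result is the eigenenergy equation (16). It gains two orders in β over the energy-dependent scattering length, and its new long-range terms depend only on C₆ and the trap frequencies. We derive the equation, prove the error bound, and show that its order is optimal.

### Hamiltonian

Both atoms see the same frequencies, so that the relative motion with reduced mass $m$ separates. We set $\bar\omega^2=(\omega_x^2+\omega_y^2+\omega_z^2)/3$ and $w_i=\omega_i/\bar\omega$, and measure lengths in $a_{\rm ho}=\sqrt{\hbar/m\bar\omega}$. With $\epsilon=2E/\hbar\bar\omega$ and $\beta=(2mC_6/\hbar^2)^{1/4}/a_{\rm ho}$,

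$$H=H_0+\mathcal V,\qquad H_0=-\nabla^2+U,\qquad U=\sum_i w_i^2r_i^2=r^2+q(\mathbf r).\tag{1}$$

The spherical average $\langle q\rangle$ vanishes. One or two of the $w_i$ may be zero. The interaction is a bounded, real symmetric matrix in channel space,

$$\mathcal V(r)=\beta^{-2}W(r/\beta),\qquad W(\xi)=D-\xi^{-6}\quad\text{for }\xi\ge\xi_0 .\tag{2}$$

The diagonal threshold matrix $D$ is zero in the open channel, whose unit vector is $e$, and positive in the closed channels. Inside $r_0=\xi_0\beta$ the matrix is arbitrary and may depend on the partial wave $l$. The magnetic field $B$ enters through $W$. Weakening the trap sends $\beta\to0$ at fixed $W$. We consider states of even parity.

### Short-range phase

Omit $q$ for the moment. Let $u(r)/r$ be the regular *s*-wave solution whose closed components $u_c$ decay. For $r\ge r_0$ its open component $u_o$ agrees with a solution $\tilde u$ of

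$$-\tilde u''+\left(r^2-\beta^4/r^6-\epsilon\right)\tilde u=0 .\tag{3}$$

Continuing $\tilde u$ inward fixes the normalization and defines a phase $\varphi(\epsilon,B)$ modulo $\pi$,

$$\tilde u\to r^{3/2}\cos(Y-3\pi/8-\varphi),\qquad Y=\beta^2/2r^2\to\infty .\tag{4}$$

Without the trap, $\tan\varphi$ is Gao's parameter $K^{c0}$ [10,11]. The zero-energy scattering length is then $\bar a(1+\cot\varphi)$ with $\bar a=2\pi\beta/\Gamma(1/4)^2$ [12].

We will also vary a common shift $s$ of the closed thresholds and a prefactor $t$ of $r^2$. Integrating the Wronskian of $u$ with its parameter derivative gives

$$\beta^2\partial_\epsilon\varphi=N[1],\qquad \beta^2\partial_t\varphi=-N[r^2],\qquad \beta^2\partial_s\varphi=-N_c,\tag{5}$$

where $N_c=\int_0^\infty|u_c|^2dr$ and $N[h]=\int_0^\infty h|u_c|^2dr+\int_0^{r_0}h\,(u_o^2-\tilde u^2)\,dr$. Thus the trap affects $\varphi$ only through the closed channels and the core.

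### Trap functions

Let $\epsilon$ lie in a compact interval $\Lambda$ that avoids the even-parity spectrum of $H_0$. The Green function defines $F(\epsilon)$ by

$$(H_0-\epsilon)G=4\pi\delta(\mathbf r),\qquad G=1/r-F(\epsilon)+O(r).\tag{6}$$

The models of Refs. [2–5] equate $F$ to an inverse scattering length. In an isotropic trap $F=2\Gamma(\frac{3-\epsilon}4)/\Gamma(\frac{1-\epsilon}4)$. In general, for $\epsilon<\sum_i w_i$,

$$G=4\pi\int_0^\infty\! dT\,e^{\epsilon T}\prod_i\sqrt{\frac{w_i}{2\pi\sinh 2w_iT}}\;e^{-\frac12w_ir_i^2\coth 2w_iT},\tag{7}$$

and higher energies follow by analytic continuation.

Let $v=v_0-Fv_1$ solve $-v''+(r^2-\epsilon)v=0$, where

$$v_0=1-\frac{\epsilon r^2}2+\frac{\epsilon^2+2}{24}r^4+\dots,\qquad v_1=r-\frac{\epsilon r^3}6+\frac{\epsilon^2+6}{120}r^5+\dots$$

Fix a radius $R$, independent of $\beta$, such that $v\ge1/2$ on $[0,R]$ for all $\epsilon\in\Lambda$. Put $\tilde G=G-v/r$ for $r<R$ and $\tilde G=G$ for $r>R$.

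Inside $R$ one has $(H_0-\epsilon)\tilde G=-qv/r$, whose right-hand side is Lipschitz. Hence $\tilde G$ is twice continuously differentiable there. It is even and vanishes at the origin, so $\tilde G=G_2+o(r^2)$ with a harmonic quadratic polynomial $G_2$. Its average $g=\langle\tilde G\rangle$ obeys $(-\nabla^2+r^2-\epsilon)g=-\langle q\tilde G\rangle=O(r^4)$, so $g=O(r^6)$. Consequently $r^2\langle G^2\rangle-v^2=O(r^6)$, and we can define

$$S=\int_0^\infty\frac{r^2\langle G^2\rangle-v^2\,\mathbf 1_{r<R}}{r^6}\,dr,\qquad \mathcal I(\epsilon)=S+{\rm f.p.}\!\int_0^R\frac{v^2}{r^6}\,dr .\tag{8}$$

Here "f.p." means termwise integration, with $r^{-1}$ giving $\ln R$ and the lower limit dropped. The function $\mathcal I$ is the finite part of $\int_0^\infty r^{-4}\langle G^2\rangle dr$ and does not depend on $R$.

### Energy-dependent scattering length

With $\tilde u=r^{3/2}w(Y)$, Eq. (3) becomes

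$$w''+\left[1+\frac3{16Y^2}+\frac{\epsilon\beta^2}{8Y^3}-\frac{\beta^4}{16Y^4}\right]w=0 .\tag{9}$$

We solve it by a Liouville transformation [13]. The functions $w_\pm=(Z/Z')^{1/2}J_{\pm\nu}(Z)$ solve an equation of the same form. Its bracket is $Z'^2(1+\kappa/Z^2)+\frac12\{Z,Y\}$, where $\kappa=\frac14-\nu^2$ and $\{Z,Y\}$ is the Schwarzian derivative. Take $Z=Y-\theta+\eta/4Y$ with $\theta=O(\beta^2)$ and $\eta=O(\beta^4)$. For $|Y|\ge1$ the bracket is

$$1+\frac{\kappa-\eta/2}{Y^2}+\frac{2\kappa\theta}{Y^3}+\frac{3\kappa\theta^2-\kappa\eta-3\eta/4}{Y^4}+O(\beta^6|Y|^{-2}).$$

This agrees with Eq. (9) to the stated accuracy if

$$\theta=\frac{\beta^2\epsilon}3,\qquad \eta=\frac{\beta^4(\epsilon^2+1)}{15},\qquad \nu=\frac14-\eta .\tag{10}$$

The terms containing $\epsilon$ are known from Gao's free-space expansion [10]. The constant term in $\eta$ is due to the trap.

The difference of the two brackets is integrable at infinity. Exact solutions with the same asymptotics therefore differ from $w_\pm$ by $O(\beta^6)$ at $Y=1$ and along the circle $|Y|=1$. Around this circle the $w_\pm$ acquire distinct factors close to $\mp i$. Hence the exact Floquet solutions and their exponents also differ from $w_\pm$ and $\pm\nu$ by $O(\beta^6)$. In the variable $r$ we normalize these solutions as

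$$p_0=(2r/\beta)^{2\eta}\Big(1+\sum_{j\ne0}c_jr^{2j}\Big),\qquad p_1=r\,(2r/\beta)^{-2\eta}\Big(1+\sum_{j\ne0}c_j'r^{2j}\Big),$$

where the exact exponent is understood.

The Bessel series shows that the coefficient of $Y^{1/2\pm\nu}$ in $w_\pm$ is $2^{\mp\nu}n(\pm\nu)/\Gamma(1\pm\nu)$, with

$$n(\nu)=1-\frac{2\theta^2(\nu+\frac32)(\nu+\frac52)+\eta(\nu+3)}{16(1+\nu)}+O(\beta^6).$$

Thus $n(\nu)/n(-\nu)=1+\beta^4(11\epsilon^2+16)/3600+O(\beta^6)$.

By the large-argument form of $J_{\pm\nu}$, the combination obeying Eq. (4) is $\sin(\tau+\frac\pi4-\pi\eta)\,w_+-\sin\tau\,w_-$, where $\tau=\varphi-\theta+\pi\eta/2$. We define the scattering length in the trap as $\bar a(1+\cot\tau)$, that is,

$$a(\epsilon,B)=\bar a\left[1+\cot\!\left(\varphi(\epsilon,B)-\frac{\beta^2\epsilon}3+\frac{\pi\beta^4(\epsilon^2+1)}{30}\right)\right].\tag{11}$$

For bounded $1/a$ it follows that $\tilde u\propto p_0-\lambda p_1$, where

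$$\begin{aligned}\lambda&=\frac2\beta\,\frac{\sin\tau}{\sin(\tau+\frac\pi4-\pi\eta)}\,\frac{n(-\nu)\,\Gamma(1+\nu)}{n(\nu)\,\Gamma(1-\nu)}+O(\beta^5)\\&=\frac1a\left[1+\eta\,(\pi-4+2\gamma+6\ln2)-\beta^4\,\frac{11\epsilon^2+16}{3600}\right]+O(\beta^5).\end{aligned}\tag{12}$$

Here $\gamma$ is Euler's constant. We used $\sqrt2\,\bar a=\beta\,\Gamma(\frac34)/2\Gamma(\frac54)$, and that the digamma values at $\frac34$ and $\frac54$ sum to $4-2\gamma-6\ln2$.

### Eigenenergy equation

Write $[f,v]=fv'-f'v$. For $f=p_0-\lambda p_1$ we impose

$$[f,v](R)=-\beta^4S+O(\beta^5).\tag{13}$$

This accounts to first order for the tail outside $R$ and for its action on the nonspherical part of $G$. At this stage it only serves to define the equation. The next section justifies it.

At fixed $r$ the Laurent series in $p_0$ and $p_1$ are analytic in $\beta^4$, again because the Floquet factors are distinct. Inserting them into Eq. (3) gives, up to $O(\beta^8\ln^2\beta)$,

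$$\begin{aligned}p_0&=v_0+2\eta\,v_0\ln\frac{2r}\beta+\beta^4\left[-\frac1{20r^4}+\frac{11\epsilon}{120r^2}+O(r^2)\right],\\ p_1&=v_1-2\eta\,v_1\ln\frac{2r}\beta+\beta^4\left[-\frac1{12r^3}+\frac{\epsilon}{8r}+O(r^3)\right].\end{aligned}\tag{14}$$

Let $\lambda=F+O(\beta^4\ln\beta)$. To first order $[f,v]'=\beta^4v^2/r^6$, and the constant of integration can be read from Eq. (14). The four singular terms contribute to the constant term of $[p_0,v_1]+[p_1,v_0]$ the amount $\beta^4$ times

$$-\frac9{20}\,\frac{\epsilon^2+6}{120}-\frac{11\epsilon^2}{144}-\frac7{12}\,\frac{\epsilon^2+2}{24}-\frac{3\epsilon^2}{16}=-\frac{1051\epsilon^2+256}{3600}.$$

The logarithmic terms contribute $4\eta\ln(2r/\beta)$. Therefore, with the same accuracy as Eq. (14),

$$[f,v](R)=\lambda-F+\beta^4\,{\rm f.p.}\!\int_0^R\frac{v^2}{r^6}dr+F\left[4\eta\ln\frac\beta2+\beta^4\,\frac{1051\epsilon^2+256}{3600}\right].\tag{15}$$

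Combining Eqs. (12), (13), and (15) yields the eigenenergy equation

$$\boxed{\;\frac1{a(\epsilon,B)}=F(\epsilon)-\beta^4\,\mathcal I(\epsilon)-\beta^4F(\epsilon)\left[\frac{\epsilon^2+1}{15}\Big(\pi+2\gamma+2\ln(2\beta^2)\Big)+\frac{\epsilon^2-9}{45}\right]\;}\tag{16}$$

If $X$ denotes the right-hand side, Eq. (16) reads $\varphi(\epsilon,B)=\Phi(\epsilon)$ modulo $\pi$, with

$$\Phi=\theta-\frac{\pi\eta}2+\arctan\frac{\bar aX}{1-\bar aX}.$$

An energy at which $u_o$ vanishes for $r\ge r_0$, that is, a decoupled RBS, is counted as a root.

The accuracy is as follows. Let $W$ range over a family that is compact in the supremum norm and has a common $\xi_0$. Assume that each member has

1. no zero-energy bound state with $l=2,4,\dots$, and
2. at most one independent bounded, regular *s*-wave solution $u$ at zero energy in free space, so that the resonance is isolated.

*Then there are constants $C$ and $\beta_0$, depending only on the family, the $w_i$, and $\Lambda$, such that for $\beta<\beta_0$ every even-parity level of $H$ in $\Lambda$ lies within $C\beta^5$ of a root of Eq. (16). Conversely, every root in $\Lambda$ lies within $C\beta^5$ of a level.*

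The family may contain arbitrarily weak channel couplings. The bound is thus uniform from broad to arbitrarily narrow resonances.

### Proof of the error bound

We use the scaling familiar from the zero-range limit [14] and a stationary expression of the Kohn type [15]. By compactness it suffices to treat a small neighborhood of one interaction $W_0$. We enlarge $\Lambda$ slightly and write $(\cdot,\cdot)$ for the scalar product.

**Removing the resonance.** Let $\mathcal E$ be the space of even functions of $\boldsymbol\xi$ that decay at infinity and have $\nabla\psi$ and $\psi_c$ square integrable. By assumptions 1 and 2, the kernel of $-\nabla^2+W_0$ in $\mathcal E$ is trivial or spanned by one spherical function $\psi_0$.

In the latter case choose a smooth spherical $\chi$ supported in $\xi<\xi_0$ with $(\chi,\psi_0)\ne0$. Otherwise set $\chi=0$. Then $-\nabla^2+W_0+\chi(\chi,\cdot)$ has no kernel: pairing its equation with $\psi_0$ forces $(\chi,\psi)=0$, and hence $\psi=0$. Define

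$$\chi_\beta=\beta^{-5/2}\chi(\mathbf r/\beta),\qquad \mathcal K=\mathcal V+\chi_\beta(\chi_\beta,\cdot),\qquad \mathcal R=(H_0+\mathcal K-\epsilon)^{-1}.$$

Let $\|\psi\|_+^2=\|\nabla\psi\|^2+\|\sqrt{1+U}\,\psi\|^2+\beta^{-2}\|\psi_c\|^2$, with dual norm $\|\cdot\|_-$. For small $\beta$ and $W$ near $W_0$ we claim

$$\|\mathcal R\varrho\|_+\le C\|\varrho\|_- .\tag{17}$$

If this failed, there would be sequences $\beta\to0$, $W\to W_0$, $\epsilon\in\Lambda$, and $\psi$ with $\|\psi\|_+=1$ and $\|(H_0+\mathcal K-\epsilon)\psi\|_-\to0$. The rescaled functions $\beta^{1/2}\psi(\beta\boldsymbol\xi)$ are bounded in $\mathcal E$. Any weak limit is annihilated by $-\nabla^2+W_0+\chi(\chi,\cdot)$, because $U-\epsilon$ scales away. The limit is therefore zero.

The operator $W_0-D+\chi(\chi,\cdot)$ is compact from $\mathcal E$ to its dual, by Rellich's theorem and Hardy's inequality $\|\psi/r\|\le2\|\nabla\psi\|$. Thus $\|(\mathcal K-\beta^{-2}D)\psi\|_-\to0$. But $H_0+\beta^{-2}D-\epsilon$ has a uniformly bounded inverse between these norms. Hence $\|\psi\|_+\to0$, a contradiction.

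It follows that $\epsilon$ is a level of $H$ exactly when

$$M(\epsilon)=(\chi_\beta,\Psi)-1=0,\qquad \Psi=\mathcal R\chi_\beta ,\tag{18}$$

and $\Psi$ is then the eigenfunction. Moreover $\partial_\epsilon M=\|\Psi\|^2$.

**The radial problem.** From now on $f$ is the exact solution of Eq. (3) with phase $\Phi(\epsilon)$, normalized to $f(R)=v(R)$. By construction it obeys Eq. (13). Integrating inward from $R$ and using Gronwall's inequality gives $f-v=O(\beta^4/r^4)$ on $[r_0,R]$.

In this proof let $u$ be the regular solution of

$$(-\nabla^2+r^2+\mathcal K-\epsilon)(u/r)=\chi_\beta$$

with decaying closed channels and $u_o=\alpha f$ for $r\ge r_0$, where $\alpha$ is free. In the variable $\xi$ this is a boundary-value problem on $[0,\xi_0]$. As $\beta\to0$ and $W\to W_0$, its coefficients and boundary data converge to those of the zero-energy *s*-wave problem in $\mathcal E$, which has no kernel. It is therefore uniquely solvable.

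If $\chi=0$, there are consequently neither levels nor roots, and we are done. Otherwise:

- $\alpha$, and $u$ on $[0,r_0]$, are $O(\beta^{1/2})$.
- $u_c=O(\beta^{1/2}e^{-cr/\beta})$ for some $c>0$.
- $\int_0^{r_0}|u|^2dr\ge c\beta^2$, because the source is nonzero.

The function $M_0=(\chi_\beta,u/r)-1$ vanishes exactly when $u$ solves the homogeneous radial equation with the original interaction $\mathcal V$. Its zeros are thus the roots of Eq. (16).

**Trial function.** Put $d=u-\alpha ve$ for $r<R$ and $d=u_c$ for $r>R$. The function $\psi=\alpha Ge+d/r$ is continuous at $R$ and regular at the origin. Its residual is

$$\varrho=(H_0+\mathcal K-\epsilon)\psi-\chi_\beta=\frac{q\,d}r+\alpha\,\mathcal K\tilde Ge+\frac{d_o'(R)}R\,\delta(r-R)\,e ,\tag{19}$$

where the derivative is taken from inside.

Hardy's inequality gives $\|\cdot\|_-\le2\|r\,\cdot\|$. Using it for the first two terms and the trace inequality for the third, their squared norms are $O(\alpha^2\beta^7+\beta^8)$, $O(\alpha^2\beta^5)$, and $O(\alpha^2\beta^8)$. With $\mathcal N=\alpha^2+\beta^2$ we have $\|\varrho\|_-^2\le C\beta^5\mathcal N$. Since $\Psi=\psi-\mathcal R\varrho$, the norm $\|\Psi\|^2$ is bounded above and below by multiples of $\mathcal N$. The same relation gives the identity

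$$M-M_0=\alpha(\chi_\beta,\tilde Ge)-(\psi,\varrho)+(\varrho,\mathcal R\varrho).\tag{20}$$

The first term is $O(\alpha\beta^{13/2})$, because $\chi_\beta$ is spherical and $g=O(r^6)$. The last term is $O(\beta^5\mathcal N)$ by Eq. (17).

For the middle term we use $\langle q\rangle=0$, the equation for $g$, and Green's theorem on $r<R$. They give

$$(\psi,qd/r)=\alpha\,(ge,\mathcal Ku/r-\chi_\beta)_{r<R}-4\pi\alpha Rg(R)\,d_o'(R).$$

The shell in Eq. (19) contributes $4\pi\alpha\,\big(v(R)+Rg(R)\big)\,d_o'(R)$. Adding all terms,

$$(\psi,\varrho)=2\alpha\,(ge,\mathcal Ku/r)_{r<R}-\alpha\,(ge,\chi_\beta)+\alpha^2(\tilde Ge,\mathcal K\tilde Ge)-4\pi\alpha^2[f,v](R).$$

The region $r<r_0$ contributes $O(\alpha\beta^{13/2}+\alpha^2\beta^5)$. For $r>r_0$ we have $\mathcal K=-\beta^4/r^6$ in the open channel, and replacing $f$ by $v$ in the first term costs $O(\alpha^2\beta^6)$. Inside $R$ one has $2rgv+r^2\langle\tilde G^2\rangle=r^2\langle G^2\rangle-v^2$. Extending the integral down to zero costs $O(\alpha^2\beta^5)$. Hence

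$$(\psi,\varrho)=-4\pi\alpha^2\left(\beta^4S+[f,v](R)\right)+O(\beta^5\mathcal N).$$

The bracket is $O(\beta^5)$ by Eq. (13), and we arrive at

$$|M-M_0|\le C\beta^5\,\partial_\epsilon M .\tag{21}$$

The positive slope $\partial_\epsilon M$ varies only by a bounded factor on $\Lambda$, since $|\partial_\epsilon\ln\|\Psi\||\le\|\mathcal R\|\le C$. Therefore each of the continuous functions $M$ and $M_0$ changes sign within $O(\beta^5)$ of any zero of the other. This proves the claim.

### RBS admixture

The closed-channel weight of a level is $A^2=\|\Psi_c\|^2/\|\Psi\|^2=-\partial_sM/\partial_\epsilon M$. A Neumann series extends Eq. (17) to a fixed complex neighborhood in $\epsilon$ and $s$. On this neighborhood $\|\Psi\|$ changes by a bounded factor, and the estimates of Eq. (20) hold with bilinear products.

Cauchy's inequality then bounds the first and second derivatives of $M-M_0$ by $C\beta^5\|\Psi\|^2$. Thus $A^2$ equals, up to $O(\beta^5)$, the derivative of the root of Eq. (16) with respect to $s$. With Eq. (5),

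$$A^2=\frac{N_c}{N[1]-\beta^2\,\Phi'(\epsilon)}+O(\beta^5).\tag{22}$$

This extends the admixture formula of Ref. [5] to the same accuracy as the energies.

### Optimality of the fifth order

Suppose that $\psi_0$ has a nonzero open-channel tail, so that $|\alpha|\ge c\beta^{1/2}$, and that $G_2\ne0$. The second condition holds in every anisotropic trap for all $\epsilon<\sum_iw_i$. This follows from Eq. (7), because $w\coth2wT$ increases strictly with $w$.

Now add the potential $\zeta\beta^{-2}$ for $r<r_0$ in the *d* wave only, with $\zeta$ small and independent of $\beta$. All *s*-wave data are unchanged. If $P_2$ projects onto $l=2$, a level in $\Lambda$ moves according to

$$\frac{d\epsilon}{d\zeta}=\frac{1}{\beta^2\|\Psi\|^2}\int_{r<r_0}|P_2\Psi|^2d^3r .$$

We have $\Psi=\psi-\mathcal R\varrho$ with $\|\mathcal R\varrho\|_+\le C|\alpha|\beta^{5/2}$. So $P_2\Psi(\beta\boldsymbol\xi)/\alpha\beta^2$ equals $G_2(\boldsymbol\xi)e$, plus a term that vanishes locally as $\beta\to0$, plus a term bounded in $\mathcal E$. Every local limit therefore solves the zero-energy *d*-wave equation and grows like $\xi^2$. Such a solution cannot vanish throughout $\xi<\xi_0$.

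Hence $d\epsilon/d\zeta\ge c\beta^5$. Two interactions with identical *s* waves thus have levels that differ at order $\beta^5$. No equation using only *s*-wave information can have an error $o(\beta^5)$.

### Comparison with the pseudopotential

For $\epsilon=k^2>0$ the derivation of Eq. (16) also applies without the trap. One sets $G=\sin(kr+\delta)/(r\sin\delta)$ and $F=-k\cot\delta$, and replaces $\epsilon^2+1$ and $\epsilon^2-9$ by $\epsilon^2$. Equation (13) is then the Born approximation for the tail beyond $R$, and $\varphi$ takes its free-space value $\varphi_{\rm free}$.

For a given resonance with nonzero coupling, Eq. (5) gives $\varphi-\varphi_{\rm free}=O(\beta^4)$. Subtracting the two equations at a level of the trap yields

$$F(\epsilon)+k\cot\delta=\frac{\Gamma(1/4)^2}{60}\,\beta^3+\frac{\varphi-\varphi_{\rm free}}{\bar a}+O(\beta^4\ln\beta).\tag{23}$$

The energy-dependent pseudopotential sets the right-hand side to zero. The second term describes the action of the trap on the core and the closed channels. The first is universal and depends on the trap only through $\bar\omega$.

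The universal term can be checked independently. First-order perturbation theory in the trap predicts $\int_0^\infty r^2(1-u_0^2)\,dr$, where $u_0=\Gamma(\frac54)(Y/2)^{-1/4}J_{1/4}(Y)$ is the resonant zero-energy solution. The Weber–Schafheitlin integral gives $\Gamma(1/4)^2\beta^3/60$, in agreement with Eq. (23).

Near $E=\hbar\omega/2$ in an isotropic trap one has $F'=-\sqrt\pi/2$. For a broad resonance the universal term then shifts the level by $-0.124\,\beta^3\hbar\omega$. For two Cs atoms, with a van der Waals length $(2mC_6/\hbar^2)^{1/4}\approx202$ a.u. [1] and $\omega=2\pi\times100$ kHz, this is about $-h\times0.25$ kHz.

### Resonance position in the harmonic trap

Following Ref. [5], we locate the $n$th resonance where a level passes through a zero $\epsilon_n$ of $F$. There

$$\Phi_n=\frac{\beta^2\epsilon_n}3-\frac{\pi\beta^4(\epsilon_n^2+1)}{30}-\bar a\beta^4\,\mathcal I(\epsilon_n)+O(\beta^{10}).$$

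For the lowest resonance in an isotropic trap, $\epsilon_n=1$, $G=e^{-r^2/2}/r$, and $\mathcal I=-4\sqrt\pi/15$.

To convert this into a field, one may adopt Gao's single-pole approximation [11],

$$\bar a(1+\cot\varphi)=a_{\rm bg}\left[1-\frac{\Delta B}{B-B_R-E/\mu}\right].$$

Here $B_R$, $\Delta B$, and $\mu$ are the free-space position, width, and relative magnetic moment of the resonance. If the closed channels dominate $N$ in Eq. (5), the trap replaces $E$ to first order by $E-\frac12m\bar\omega^2r_c^2$, where $r_c^2$ is the mean square radius of the RBS. Within these approximations

$$B^{(n)}_{\rm res}=B_R+\frac{E_n-\frac12m\bar\omega^2r_c^2}\mu+\frac{a_{\rm bg}\,\Delta B}{a_{\rm bg}-\bar a\,(1+\cot\Phi_n)} .\tag{24}$$

The leading shift $E_n/\mu$ is that of Ref. [5]. For the lowest resonance in an isotropic trap, the overlap of trap and tail doubles the $\beta^4$ term of $\Phi_n$.

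In conclusion, Eqs. (16) and (22) give the resonant levels and the RBS admixture in any harmonic trap with an error $O(\beta^5)$, the best order attainable from *s*-wave data. They also apply to confinement-induced molecules below the threshold of a waveguide or planar trap. The bound is asymptotic, and its constant has not been evaluated. It covers energies of order $\hbar\bar\omega$ at a fixed distance from the noninteracting spectrum. Anharmonicity, unequal trap frequencies of the two atoms, and long-range forces other than $-C_6/r^6$ are not included.
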